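\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Large gaps without the Riemann Hypothesis]{Large gaps between consecutive zeros of the Riemann zeta-function without the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove unconditionally that a positive proportion of the zeros of the Riemann zeta-function either lie off the critical line or are followed by a gap of more than $3.65$ times the average spacing. Such gaps therefore occur infinitely often as soon as almost all zeros are on the line. The previous constant, $3.638\ldots$, required the Riemann Hypothesis. We also obtain gaps of more than $3$ times the average spacing if almost all zeros of height about $T$ merely lie within $\pi/\log T$ of the line.
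\end{abstract}

\maketitle

\section{Introduction}

Let $\rho=\beta+i\gamma$ run over the nontrivial zeros of $\zeta(s)$, on or off the critical line, counted with multiplicity. List the positive ordinates in non-decreasing order, let $\gamma'$ be the one following $\gamma$, and put
\[
\delta(\gamma):=(\gamma'-\gamma)\frac{\log\gamma}{2\pi},\qquad \lambda:=\limsup_{\gamma\to\infty}\delta(\gamma).
\]
There are about $\frac{T}{2\pi}\log T$ ordinates in $(T,2T]$, so $\delta(\gamma)$ has mean $1$. The conjecture is that $\lambda=\infty$. Bui \cite{B} proved that $\lambda>2.9$ on the Riemann Hypothesis (RH), by a method which had until then needed the Generalized Riemann Hypothesis (GRH). We raise the constant, and we replace RH by hypotheses which concern only almost all zeros.

\begin{theorem}\label{T1}
There is an absolute constant $c>0$ such that, for every large $T$, at least $cT\log T$ of the zeros with $T<\gamma\le2T$ satisfy
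\[
\delta(\gamma)>3.65+c\qquad\text{or}\qquad|\beta-\tfrac12|>\frac{c}{\log T}.
\]
In particular, if almost all zeros lie on the critical line, then $\lambda>3.65$, and $\delta(\gamma)>3.65$ for a positive proportion of the zeros.
\end{theorem}

With a smaller constant we can allow a positive proportion of the zeros to be off the line, by as much as half the average spacing.

\begin{theorem}\label{T2}
There is an absolute constant $c>0$ such that, for every large $T$, at least $cT\log T$ of the zeros with $T<\gamma\le2T$ satisfy
\[
\delta(\gamma)>3+c\qquad\text{or}\qquad|\beta-\tfrac12|>\frac{\pi}{\log T}.
\]
In particular, $\lambda>3$ if, along some sequence of $T$, all but $o(T\log T)$ of these zeros satisfy $|\beta-\frac12|\le\pi/\log T$.
\end{theorem}

Both theorems are unconditional, and in their consequences for $\lambda$ nothing is assumed about the position of the exceptional zeros.

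Without any hypothesis one knows Selberg's inequality $\lambda>1$, with explicit versions very close to $1$ (see \cite{Z}). Ng \cite{Ng} obtained $\lambda>3$ on GRH. On RH, after the work in \cite{M,MO,CGG,H,B} among others, Bui and Milinovich \cite{BM} reached $3.18$, and Durkan and Pearce-Crump \cite{DP} recently proved that $\lambda>3.63846723$. The results of \cite{H,BM} hold unconditionally for the gaps between zeros on the critical line. As they stand they do not bound $\lambda$ under our hypotheses, since a few exceptional zeros could fill all the gaps that they produce.

Our starting point is the idea of Mueller \cite{M} and of Montgomery and Odlyzko \cite{MO}: if the number of ordinates in a window centred at $t$ has mean less than $1$ against a weight $|H(t)|^2$, then some window is empty. Following Durkan and Pearce-Crump, we take for $H$ a sum over fractions. We add two ingredients.

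First, we restrict the denominators of the fractions in such a way that every function to be averaged is bounded in $L^{1+\varepsilon}$. We may then discard any set of $t$ of density zero, and with it the exceptional zeros. The estimates of Selberg and Fujii that we use for this were applied to a related question on small gaps by Lamzouri \cite{La}. Hypotheses confining the zeros to a narrow box appear in \cite{BGST,GS}. Second, we exploit the overlaps between the windows around consecutive ordinates, which are usually dropped by positivity. An inequality of Wirtinger type, in the spirit of Hall \cite{H}, shows that $H$ cannot be too small on them.

We now describe $H$. Fix $\frac13<\vartheta<\frac12$ and $0<\eta<1$, and fix $\xi>0$ such that $(1-\eta)/\xi$ is an integer and
\begin{equation}\label{par}
(2+4\xi/\eta)\vartheta<1 .
\end{equation}
Let $L=\log T$, $y=T^\vartheta$ and $\ell=\log y$. For $u\in\mathcal U=\{\eta+\xi,\eta+2\xi,\dots,1\}$ put
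\[
X_u(t)=\sum_{y^{u-\xi}<p\le y^u}p^{-1/2-it}.
\]
Write $\sigma(S)$ for the sum of the elements of a finite set $S\subset(0,1]$. We call $S$ \emph{balanced} if
\begin{equation}\label{bal}
\tfrac32v+\sum_{v'\in S,\ v'>v}v'\le1\qquad\text{for every }v\in S.
\end{equation}
This is a condition of the type that defines the Rosser--Iwaniec sieve weights. It implies that $\sigma(S)\le1$, and it passes to subsets. Let
\[
\tau=1.825\pi,\quad g(v)=\frac{\sin\tau v}{\tau v},\quad P(x)=x(\tfrac65-x),\quad a(S)=P(\sigma(S))\prod_{v\in S}2g(v).
\]
Weights on the primes like $g$ are suggested by the resonance method; compare \cite{IKT}. We choose
\[
H(t)=\sum_{I,J}a(I)a(J)\prod_{u\in I}X_u(t)\prod_{u\in J}X_u(-t)=\sum_{q\in\mathbb Q_{>0}}c(q)q^{-it},
\]
where $I,J$ run over disjoint subsets of $\mathcal U$ with $\sigma(I)\le1$ and $J$ balanced. Put $h(s)=H(s/\ell)$ and $\Delta_q=(\log q)/\ell$.

By a \emph{symbol} we mean a real function $\Phi(\Delta,\Delta')=\Phi(\Delta',\Delta)=\Phi(-\Delta,-\Delta')$ which is a finite sum of terms $\Delta^j\Delta'^k\int e^{i\alpha(\Delta'-\Delta)}dm(\alpha)$, with finite complex measures $m$ on $\mathbb R$. We attach to it the entire function
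\[
W_\Phi(s)=\sum_{q,q'}c(q)c(q')\Phi(\Delta_q,\Delta_{q'})e^{is(\Delta_{q'}-\Delta_q)}
\]
and the sums
\[
\mathcal D(\Phi)=\sum_qc(q)^2\Phi(\Delta_q,\Delta_q),\qquad
\mathcal E(\Phi)=\sum_{p,q}\frac{\log p}{\ell\sqrt p}\,c(q)c(pq)\Phi(\Delta_q,\Delta_{pq}).
\]
For example, $W_1=|h|^2$ on the real line.

Let $z_\rho=\gamma-i(\beta-\frac12)$, and let $T\to\infty$ along some sequence. Complex numbers $w_\rho$, indexed by the zeros with $T<\gamma\le 2T$, will be called \emph{admissible} if $\operatorname{Re}w_\rho=\gamma$ and $|\operatorname{Im}w_\rho|\le\pi/L$ for all of these zeros, and $w_\rho-z_\rho=o(1/L)$ uniformly for all but $o(TL)$ of them. The theorems rest on the next two lemmas, which are proved in Sections 3 and 4.

\begin{lemma}\label{K1}
Let $\Phi$ be a symbol. Then $W_\Phi\ll y^2$ on the real line, and for some $\varepsilon>0$
\[
\frac1{T\ell}\int_{T\ell}^{2T\ell}|W_\Phi(s)|^{1+\varepsilon}ds\ll1,\qquad
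\frac1{T\ell}\int_{T\ell}^{2T\ell}W_\Phi(s)\,ds=\mathcal D(\Phi)+o(1).
\]
If the $w_\rho$ are admissible, then
\[
\frac1{T\ell}\sum_{T<\gamma\le2T}W_\Phi(\ell w_\rho)=\frac{\mathcal D(\Phi)}{2\pi\vartheta}-\frac{\mathcal E(\Phi)}{\pi}+o(1).
\]
\end{lemma}

Writing $v=\Delta'-\Delta$, we use the symbols
\begin{align*}
\Psi_1&=1+v^2+\Delta^2\Delta'^2,&\Phi_1&=2\tau g(v)\Psi_1+4\Delta\Delta'\cos\tau v,\\
\Psi_2&=\operatorname{sech}(3\pi v/4),&\Phi_2&=\frac{2\sin(3\pi v/2)}{v}\,\Psi_2 .
\end{align*}

\begin{lemma}\label{K2}
One can choose $\vartheta$, $\eta$ and $\xi$ so that, for $j=1,2$,
\[
\lim_{T\to\infty}\Big(\frac{\mathcal D(\Phi_j)}{2\pi\vartheta}-\frac{\mathcal E(\Phi_j)}{\pi}-\mathcal D(\Psi_j)\Big)<0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix the parameters as in Lemma \ref{K2}, and suppose that the theorem is false. Since $\tau/(\pi\vartheta)>3.65$, there is a sequence of $T$ along which the numbers $w_\rho=\gamma$ are admissible and only $o(TL)$ of the ordinates in $(T,2T]$ have $\ell(\gamma'-\gamma)>2\tau$.

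Let $s_1\le s_2\le\cdots$ be the numbers $\ell\gamma$ with $T<\gamma\le2T$, and let $\mathcal C$ be the union of the intervals $[s_n-\tau,s_n+\tau]$. By \eqref{fujii} below and Cauchy's inequality, $\mathcal C$ contains all of $[T\ell,2T\ell]$ apart from a set of measure $o(T\ell)$. Only $O(1)$ of its measure lies outside that interval. The first part of Lemma \ref{K1} and H\"older's inequality therefore give
\begin{equation}\label{cover}
\frac1{T\ell}\int_{\mathcal C}W_\Psi(s)\,ds=\mathcal D(\Psi)+o(1)
\end{equation}
for any symbol $\Psi$. On the real line we have $W_{\Psi_1}=|h|^2+|h''|^2-(|h|^2)''$ and
\[
W_{\Phi_1}(s)=\int_{s-\tau}^{s+\tau}W_{\Psi_1}+2|h'(s-\tau)|^2+2|h'(s+\tau)|^2 .
\]
A point which lies in exactly $k\ge1$ of our intervals lies in exactly $k-1$ of the overlaps $[s_{n+1}-\tau,s_n+\tau]$. Hence
\begin{multline*}
\sum_nW_{\Phi_1}(s_n)-\int_{\mathcal C}W_{\Psi_1}\\
\ge\sum_{s_{n+1}-s_n\le2\tau}\Big(\int_{s_{n+1}-\tau}^{s_n+\tau}W_{\Psi_1}+2|h'(s_{n+1}-\tau)|^2+2|h'(s_n+\tau)|^2\Big).
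\end{multline*}
Every term on the right is non-negative by Lemma \ref{wirt} below. The left side is negative for large $T$, by \eqref{cover} and Lemmas \ref{K1} and \ref{K2}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $w_\rho=z_\rho$ if $|\beta-\frac12|\le\pi/L$, and $w_\rho=\gamma$ otherwise. If the theorem is false, then along some sequence of $T$ these numbers are admissible and \eqref{cover} holds, with $3\pi/2$ replacing $\tau$ in the definition of $\mathcal C$.

Let $\psi(s)=\frac2{3\pi}\operatorname{sech}(2s/3)$, whose Fourier transform is $\Psi_2$, and let $\phi(s)=\int_{-3\pi/2}^{3\pi/2}\psi(s+\alpha)d\alpha$. These functions are analytic for $|\operatorname{Im}s|<3\pi/4$, while $|\operatorname{Im}\ell w_\rho|<\pi/2$. A shift of contour gives
\[
W_{\Phi_2}(\ell w_\rho)=\int_{\mathbb R}|h(s)|^2\phi(s-\ell w_\rho)\,ds .
\]
For real $x$ and $|\theta|\le\pi/3$,
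\[
\operatorname{Re}\operatorname{sech}(x+i\theta)=\frac{\cosh x\cos\theta}{\cosh^2x-\sin^2\theta}\ge\tfrac12\operatorname{sech}x .
\]
Thus $\operatorname{Re}W_{\Phi_2}(\ell w_\rho)\ge\frac12W_{\Phi_2}(\ell\gamma)\ge0$. By the functional equation the non-real $w_\rho$ occur in conjugate pairs. Hence the zeros with a given ordinate $\gamma$ contribute at least $W_{\Phi_2}(\ell\gamma)$ to $\sum W_{\Phi_2}(\ell w_\rho)$. As $W_{\Psi_2}\ge0$, this sum is at least $\int_{\mathcal C}W_{\Psi_2}$, and we reach a contradiction as before.
\end{proof}

\begin{remark}
Goldston, Lee, Schettler and Suriajaya \cite{GLSS} showed that the pair correlation conjecture for the ordinates implies, without RH, that almost all zeros are on the critical line. By Theorem \ref{T1}, that conjecture alone gives $\lambda>3.65$.
\end{remark}

\begin{remark}
We have not proved that $\lambda=\infty$, even on RH, and we have not been able to remove the second alternative from either theorem. The weight $|H|^2$ is concentrated on a set of very small, though positive, density. Our argument does not exclude that a small positive proportion of the zeros lie some way off the line at just those heights.
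\end{remark}

\noindent\textbf{Notation.} We write $\|F\|_r^r=T^{-1}\int_T^{2T}|F(t)|^rdt$, and convergence in measure refers to $dt/T$ on $[T,2T]$. A \emph{prime sum of size} $u\in\mathcal U$ is a sum $\sum b_pp^{-1/2-it}$ over $y^{u-\xi}<p\le y^u$, with $|b_p|\le1$. Implied constants and $\varepsilon>0$ may depend on $\vartheta,\eta,\xi$ and on fixed test functions, but never on the $b_p$.

\section{Various lemmas}

We begin by quoting three unconditional results. They are due to Selberg \cite[Theorem 9.19(C)]{T}, Fujii (see \cite[\S9.25]{T}), and Montgomery and Vaughan \cite{MV}. As usual, $N(T)$ counts the zeros with $0<\gamma\le T$, and $N(\sigma,T)$ those which also have $\beta>\sigma$.

\begin{lemma}
We have $N(\sigma,T)\ll T^{1-(\sigma-1/2)/4}L$ uniformly for $\sigma\ge\frac12$. For each fixed $k\ge1$,
\begin{equation}\label{fujii}
\int_{T/2}^{3T}\big(N(t+1/L)-N(t)\big)^kdt\ll_kT,\qquad\sum_{T<\gamma\le2T}(\gamma'-\gamma)^2\ll\frac TL .
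\end{equation}
For Dirichlet polynomials $A=\sum_{n\le M}a_nn^{-it}$ and $B=\sum_{n\le M}b_nn^{-it}$,
\begin{equation}\label{mv}
\int_T^{2T}A\overline B\,dt=T\sum a_n\overline{b_n}+O\Big(M\Big(\sum|a_n|^2\sum|b_n|^2\Big)^{1/2}\Big).
\end{equation}
\end{lemma}

For most $t$, the exceptional zeros do not affect the explicit formula.

\begin{lemma}\label{expl}
Let $\kappa$ be a fixed smooth real function supported in $[-3,3]$, and let $K(z)=\frac1{2\pi}\int\kappa(u)e^{iuz}du$. For admissible $w_\rho$ put
\[
Z(t)=\sum_{T<\gamma\le2T}K\big(\ell(w_\rho-t)\big),\qquad
Z^*(t)=\frac{\kappa(0)}{2\pi\vartheta}-D_+(t)-\overline{D_-(t)},
\]
where
\[
D_\pm(t)=\frac1{2\pi\ell}\sum_n\frac{\Lambda(n)}{n^{1/2+it}}\,\kappa\Big(\pm\frac{\log n}\ell\Big).
\]
Then $\|Z\|_k\ll_k1$ for every $k\ge1$, and $Z-Z^*\to0$ in measure.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{Kb}
K(z),\ K'(z)\ll e^{3|\operatorname{Im}z|}(1+|\operatorname{Re}z|)^{-20}.
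\end{equation}
The bound for $\|Z\|_k$ follows from this, \eqref{fujii} and Minkowski's inequality. The Guinand--Weil explicit formula and Stirling's formula give
\[
\sum_\rho K\big(\ell(z_\rho-t)\big)=Z^*(t)+o(1)\qquad(T\le t\le2T),
\]
where the sum is over all nontrivial zeros. Those with $\gamma\notin(T,2T]$ contribute $o(1)$ unless $t$ is within $T^{1/2}$ of $T$ or $2T$. For the zeros with $w_\rho-z_\rho=o(1/L)$, replacing $z_\rho$ by $w_\rho$ changes the sum by $o(1)$ in the norm $\|\cdot\|_1$, by \eqref{Kb}.

There remains a set $\mathcal Z$ of $o(TL)$ zeros, whose contribution to $Z$ is also $o(1)$ in that norm. Selberg's estimate and the functional equation imply that $\sum_{0<\gamma\le2T}T^{|\beta-1/2|/5}\ll TL$. So by \eqref{Kb} and H\"older's inequality,
\[
\int_T^{2T}\Big|\sum_{\rho\in\mathcal Z}K\big(\ell(z_\rho-t)\big)\Big|^{1/10}dt\ll\frac1L\sum_{\rho\in\mathcal Z}T^{3|\beta-1/2|/20}\ll\frac{|\mathcal Z|^{1/4}(TL)^{3/4}}L=o(T).
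\]
Hence this part also tends to $0$ in measure.
\end{proof}

The next lemma is the reason for the condition \eqref{bal}.

\begin{lemma}\label{mom}
Let $S\subset\mathcal U$, and let $Y$ be a product of prime sums, one of each size $u\in S$. If $\sigma(S)\le1$, then $\|Y\|_4\ll1$. If $S$ is balanced, then $\|Y\|_{4+\varepsilon}\ll1$ for some $\varepsilon>0$.
\end{lemma}

\begin{proof}
A product of prime sums whose sizes add up to at most $2$ has length at most $y^2<T$. Each integer is represented in it $O(1)$ times, and $\sum_{y^\eta<p\le y}1/p\ll1$. So it has bounded mean square by \eqref{mv}. Applying this to $Y^2$ gives the first claim.

Now let $S=\{u_1>\dots>u_j\}$ be balanced, with $j\ge1$. Let $M_i$ be the larger of $1$ and the modulus of the prime sum of size $u_i$. Since $2(u_1+\dots+u_{i-1})+3u_i\le2$, the observation above and the inequality $\max(1,x)^k\le1+x^k$ give
\[
\|M_1^4\cdots M_{i-1}^4M_i^6\|_1\ll1\qquad(1\le i\le j).
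\]
We combine these $j$ bounds by H\"older's inequality, with the weights $\theta_i=2\cdot3^{i-1}/(3^j-1)$, whose sum is $1$. Each $M_i$ then appears with the exponent
\[
6\theta_i+4\sum_{k>i}\theta_k=\frac4{1-3^{-j}} .
\]
As $j\le1/\eta$, the second claim follows.
\end{proof}

\begin{lemma}\label{wirt}
For any $a\le b$ and any complex-valued $f\in C^2(\mathbb R)$,
\[
\int_a^b\Big(|f|^2+|f''|^2-(|f|^2)''\Big)+2|f'(a)|^2+2|f'(b)|^2\ge0 .
\]
\end{lemma}

\begin{proof}
We may suppose that $f$ is real and that $[a,b]=[-r,r]$ with $r>0$. Even and odd functions are orthogonal for this quadratic form, so we may also suppose that $f$ is even or odd. With $d=f'(r)$, we must show that
\[
\int_0^r(f^2+f''^2)-2df(r)+2d^2\ge0 .
\]
Let $Y$ be $C^1$ and piecewise $C^2$, of the same parity as $f$, with $Y'(r)=1$. Integration by parts gives
\[
0\le\int_0^r\big((f-dY'')^2+(f''+dY)^2\big)=\int_0^r(f^2+f''^2)-2df(r)+d^2R,
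\]
where $R=2Y(r)+\int_0^r(Y^2+Y''^2)$. It remains to find $Y$ with $R\le2$.

If $r\ge2$, take $Y=0$ on $[0,r-2]$ and $Y(r-2+x)=x^3/6-x^2/4$ for $0\le x\le2$. Then $R=\frac23+\frac2{105}+\frac76<2$. If $r<2$ and $f$ is even, take $Y=x^2/(2r)-r/6-1/r$. Then $R=2r/3+r^3/45<2$.

If $r<2$ and $f$ is odd, take $Y=x+k(x^3-3r^2x)$. The best $k$ gives
\[
R=2r+\frac{r^3}3-\frac{r^3(2+4r^2/5)^2}{12+68r^4/35},
\]
and $R\le2$ is equivalent to
\[
\frac{24(r-1)}{r^4}\le\frac{136}{35}-\frac{24r}{35}-\frac{4r^3}{525}.
\]
For $r\le1.8$ the left side is at most $81/32$ and the right side exceeds $2.6$. For $1.8\le r\le2$ the left side is less than $2$ and the right side exceeds $2.4$.
\end{proof}

\section{Proof of Lemma \ref{K1}}

It is enough to treat $\Phi=\Delta^j\Delta'^ke^{i\alpha(\Delta'-\Delta)}$ uniformly in $\alpha\in\mathbb R$, keeping the symmetry of $\Phi$ for the last step. Write $\Delta_q$ and $\Delta_{q'}$ as sums of terms $\pm(\log p)/\ell$ and multiply out. Then $W_\Phi(\ell t)$ becomes a sum of $O(1)$ bounded multiples of functions
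\[
W(t)=A(t)\overline{B(t)}=\sum_{r\in\mathbb Q_{>0}}b(r)r^{it}.
\]
Here $A$ is a product of prime sums with sizes given by $I$ and $J'$, and $B$ is one with sizes given by $I'$ and $J$, where $(I,J)$ and $(I',J')$ occur in the definition of $H$. The last expression defines $W$ for complex $t$.

Each of $A$ and $B$ contains one balanced product. Lemma \ref{mom} and H\"older's inequality therefore show that, for some $\varepsilon>0$,
\begin{equation}\label{AB}
\|A\|_{2+\varepsilon}+\|B\|_{2+\varepsilon}\ll1 .
\end{equation}
Also $A,B\ll y$ on the real line, and the mean of $W$ is $b(1)+o(1)$ by \eqref{mv}. This proves the first part of the lemma.

For the second part let $x_A=\sigma(I)+\sigma(J')$, $x_B=\sigma(I')+\sigma(J)$ and $\omega=2\xi/\eta$. Then $x_A,x_B\le2$, and $\omega<\frac12$ by \eqref{par}. Each of $A$ and $B$ has at most $2/\eta$ factors, so $b(r)=0$ unless $(\log r)/\ell$ is within $\omega$ of $x_B-x_A$. In Lemma \ref{expl} choose $\kappa$ equal to $1$ within $\omega$ of this point, and supported within $2\omega$ of it. By Fourier inversion, $W(w)=\ell\int_{\mathbb R}W(t)K(\ell(w-t))dt$ for all $w\in\mathbb C$. Hence
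\begin{equation}\label{rep}
\frac1{T\ell}\sum_{T<\gamma\le2T}W(w_\rho)=\frac1T\int_{\mathbb R}WZ\,dt=\frac1T\int_T^{2T}WZ\,dt+o(1).
\end{equation}
In the last step we used \eqref{Kb}, $W\ll y^2$ and $N(t+1)-N(t)\ll\log t$.

We claim that $W(Z-Z^*)$ is bounded in $\|\cdot\|_{1+\varepsilon}$ for some $\varepsilon>0$. For $W$ and $WZ$ this follows from \eqref{AB} and Lemma \ref{expl}. By the choice of $\kappa$, the polynomial $D_+$ contains only integers $n\le y^{x_B-x_A+2\omega}$. So $D_+A$ has length at most $y^{2+2\omega}$, which is $o(T)$ by \eqref{par}. Each integer is represented in this product $O(1)$ times, and the coefficients of each factor have a bounded sum of squares. Thus $\|D_+A\|_2\ll1$ by \eqref{mv}, and in the same way $\|D_-B\|_2\ll1$. Since
\[
WD_+=(D_+A)\overline B\qquad\text{and}\qquad W\overline{D_-}=A\,\overline{D_-B},
\]
the claim follows from \eqref{AB} and H\"older's inequality.

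By Lemma \ref{expl}, $Z-Z^*=o(1)$ outside a set of measure $o(T)$. By the claim, that set contributes $o(T)$ to the integral of $W(Z-Z^*)$. We may therefore replace $Z$ by $Z^*$ in \eqref{rep}. Evaluating the three resulting terms by \eqref{mv}, we find that
\[
\frac1{T\ell}\sum_{T<\gamma\le2T}W(w_\rho)=\frac{b(1)}{2\pi\vartheta}-\frac1{2\pi\ell}\sum_n\frac{\Lambda(n)}{\sqrt n}\big(b(n)+b(1/n)\big)+o(1).
\]
This is uniform in the coefficients of the prime sums, and so in $\alpha$. The only proper prime powers that occur are $n=p^2$ with $p>y^\eta$. For these $b(p^{\pm2})\ll1/p$, so they contribute $o(1)$. Summing over the functions $W$, integrating over $\alpha$ and using the symmetry of $\Phi$ completes the proof.

\section{Proof of Lemma \ref{K2}}

We let $T\to\infty$, then $\xi\to0$, and then $\eta\to0$. The limits of $\mathcal D$ and $\mathcal E$ will not depend on $\vartheta$. It is therefore enough to obtain a negative upper limit, after a positive normalization, with $1/(2\pi\vartheta)$ replaced by $1/\pi$. We can then fix $\eta$, next $\vartheta$, and finally $\xi$ subject to \eqref{par}.

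Let $C_\eta=6(e^{\gamma_0}\eta)^4$, where $\gamma_0$ is Euler's constant. Let $\mu_\eta$ be the measure on finite subsets of $(\eta,\infty)$ given on sets with $k$ elements by $\frac{C_\eta}{k!}\prod_{i\le k}4\,dv_i/v_i$. Put $\Gamma(S)=\prod_{v\in S}g(v)^2$.

As $T\to\infty$, Mertens' theorem replaces each sum over primes with the weight $1/p$ by an integral with respect to $dv/v$, where $v=(\log p)/\ell$. As $\xi\to0$, the configurations with two variables in the same interval $(u-\xi,u]$ become negligible, as do those near the boundary of our conditions. Writing $x=\sigma(I)$ and $x'=\sigma(J)$, we get
\[
C_\eta^2\,\mathcal D(\Phi)\to\iint P(x)^2P(x')^2\,\Gamma(I)\Gamma(J)\,\Phi(x-x',x-x')\,d\mu_\eta(I)d\mu_\eta(J),
\]
where $x\le1$ and $J$ is balanced. In $\mathcal E(\Phi)$, the prime $p$ either divides the numerator of $pq$ or divides the denominator of $q$. The terms of the first kind, multiplied by $C_\eta^2$, tend to
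\begin{multline}\label{Enum}
\iint P(x)P(x')^2\,\Gamma(J)\sum_{v\in I}\frac{vg(v)}2\,\Gamma(I\setminus\{v\})P(x-v)\\
\times\Phi(x-x'-v,x-x')\,d\mu_\eta(I)d\mu_\eta(J)
\end{multline}
over the same region. The terms of the second kind give the integral over this region with $I$ and $J$ interchanged in the integrand.

\subsection{The main term}

We first replace the condition that $J$ be balanced by $\sigma(J)\le1$. The image of $\Gamma\,d\mu_\eta$ under $\sigma$ has the Laplace transform
\[
C_\eta\exp\Big(4\int_\eta^\infty g(v)^2e^{-sv}\frac{dv}v\Big)\longrightarrow\frac6{s^4}\exp\Big(4\int_0^\infty\big(g(v)^2-1\big)e^{-sv}\frac{dv}v\Big)
\]
as $\eta\to0$. Expanding in powers of $1/s$, we see that it converges weakly on bounded intervals to $\nu(x)dx$, where
\begin{equation}\label{nu}
\nu(x)=6\sum_{n\ge0}\frac{(-\tau^2)^n\nu_n\,x^{2n+3}}{(2n+3)!},\qquad\nu_0=1,\quad n\nu_n=\sum_{k=1}^n\frac{4^{k+1}\nu_{n-k}}{(2k+1)(2k+2)} .
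\end{equation}
Likewise the image of $\mu_\eta$ converges to $x^3dx$, so $0\le\nu(x)\le x^3$. Differentiating the Laplace transform gives
\begin{equation}\label{inteq}
x\nu(x)=4\int_0^xg(v)^2\nu(x-v)\,dv .
\end{equation}

Let $G=\int_0^1P^2\nu$. With $\Delta=x-x'$ and $\Delta'=\Delta+v$, define
\begin{align*}
\av F&=\frac1{G^2}\int_0^1\!\!\int_0^1F\,P(x)^2P(x')^2\nu(x)\nu(x')\,dx\,dx',\\
\avv F&=\frac1{G^2}\int_0^1\!\!\int_0^1\!\!\int_0^{1-x}F\,g(v)P(x)P(x+v)P(x')^2\nu(x)\nu(x')\,dv\,dx\,dx'.
\end{align*}
After multiplication by $C_\eta^2/G^2$, the two expressions in Lemma \ref{K2}, without the balance condition, tend to
\begin{align*}
\mathcal Q_1&=2.65\av{1+\Delta^4}+\frac4\pi\av{\Delta^2}-14.6\avv{g(v)\Psi_1}-\frac{16}\pi\avv{\Delta\Delta'\cos\tau v},\\
\mathcal Q_2&=2-12\avv{g_2(v)},\qquad\text{where}\quad g_2(v)=\frac{\sin(3\pi v/2)}{3\pi v/2}\operatorname{sech}\frac{3\pi v}4 .
\end{align*}

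To evaluate $\mathcal Q_1$ we insert \eqref{nu} and the Taylor series of $g(v)^2$ and $g(v)\cos\tau v$, and integrate term by term. By induction $0<\nu_n\le4^n$, so the series converge factorially. We find that $G=0.006975\ldots$, and that the probability measure $P^2\nu\,dx/G$ has mean $0.6846\ldots$ and variance $0.0286\ldots$. Moreover
\begin{align*}
2.65\av{\Delta^4}&<0.0239,&\tfrac4\pi\av{\Delta^2}&<0.0730,\\
14.6\avv{g(v)}&>2.6414,&14.6\avv{v^2g(v)}&>0.0604,\\
14.6\avv{\Delta^2\Delta'^2g(v)}&>0.0177,&\tfrac{16}\pi\avv{\Delta\Delta'\cos\tau v}&>0.0343 .
\end{align*}
Therefore
\begin{equation}\label{Q1}
\mathcal Q_1<-0.0069 .
\end{equation}

For $\mathcal Q_2$ we compare $g_2$ with $g$. All the nonzero Taylor coefficients of
\[
\log\frac{\sin x}x=-\frac{x^2}6-\frac{x^4}{180}-\frac{x^6}{2835}-\cdots\qquad(|x|<\pi)
\]
are negative, and $\operatorname{sech}x\ge e^{-x^2/2}$. So for $0\le v<\pi/\tau$,
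\[
g_2(v)/g(v)\ge\exp(-v^2+3.2v^4+8v^6)>0.94 .
\]
For $v\ge\pi/\tau$ we have $|g|<0.218$ and $|g_2|<0.2$. Since $0\le P\le0.36$ on $[0,1]$ and $\nu(x)\le x^3$, it follows that
\[
\avv{g_2(v)}\ge0.94\avv{g(v)}-0.218\cdot0.41\cdot\frac{0.36^2(1-\pi/\tau)^5}{20G}>0.1684 .
\]
Therefore
\begin{equation}\label{Q2}
\mathcal Q_2<-0.02 .
\end{equation}

\subsection{The cost of the balance condition}

It remains to show that removing the unbalanced $J$ increases $\mathcal Q_j$ by at most $0.0062$ in the limit. We carry out the integration over $I$ first. Its convergence as $\eta\to0$ is uniform in the remaining variables.

By \eqref{inteq} and Cauchy's inequality, for real functions $F$ and $k$ on $[0,1]$,
\begin{equation}\label{op}
\Big|\iint_{x+v\le1}2g(v)k(v)F(x)F(x+v)\nu(x)\,dx\,dv\Big|\le\Big(\int_0^1k^2\Big)^{1/2}\int_0^1F^2\nu .
\end{equation}
We have $\Phi_1/\pi=k_0(v)+k_1(v)\Delta\Delta'+k_2(v)\Delta^2\Delta'^2$, where $|k_1|\le4/\pi$ and
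\[
\int_0^1k_2^2\le\int_0^1k_0^2\le\frac{2\tau}\pi+\frac{28}{3\pi^2}<2.65^2 .
\]
Also $\int_0^1(\Phi_2/\pi)^2dv\le3<2^2$. Fix $J$, and apply \eqref{op} with $F=(x-x')^iP(x)$ for $i=0,1,2$. It shows that the contribution of $J$ to $\mathcal D(\Phi_j)/\pi-\mathcal D(\Psi_j)$ is at least $1/\pi$ times its contribution to \eqref{Enum}. Removing these two contributions together cannot increase $\mathcal Q_j$.

We are left with the terms of the second kind. Let $J$ be unbalanced, and now write $x=\sigma(J)=1-z$, where $z\ge0$. If \eqref{bal} fails at $v$, and $u$ is the sum of the elements of $J$ smaller than $v$, then
\begin{equation}\label{fail}
u+z<v/2 .
\end{equation}
In particular $x>\frac23$. By the values of the mean and variance above, the average over $I$ of $\Delta^2\Delta'^2$ is then at most $0.316^2+0.029<0.13$. That of $\Delta\Delta'$ is at most $0.316\cdot0.685+0.029<0.25$ in modulus. Also $P(x)\le0.2+0.8z$. So the increase in $\mathcal Q_j$ is at most $G^{-1}\limsup_{\eta\to0}\mathcal B$, where
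\[
\mathcal B=\int_{\substack{J\text{ unbalanced}\\ \sigma(J)\le1}}(0.2+0.8z)\sum_{v\in J}vP(x-v)\,m_j(v)\,\Gamma(J\setminus\{v\})\,d\mu_\eta(J)
\]
and
\[
m_1=1.825(1.13+v^2)g^2+0.16|g|,\qquad m_2=1.5|gg_2| .
\]
We use the bounds
\begin{equation}\label{maj}
\begin{aligned}
g^2&\le e^{-7v^2},&m_j&\le2.4e^{-7v^2}&&(0\le v\le\tfrac23),\\
g^2&\le0.048,&m_j&\le0.19&&(\tfrac23\le v\le1).
\end{aligned}
\end{equation}
For $v\le\pi/\tau$ they follow from $\sin\theta/\theta\le e^{-\theta^2/6}$. On $[\pi/\tau,\frac23]$ the function $|g|$ increases to $|g(\frac23)|<0.165$, and $|g_2|<0.2$. For $v\ge\frac23$ we use $|g|<0.218$, $v|g|\le1/\tau$ and $|g_2|<0.2$.

Suppose first that $J$ has an element $v>\frac23$, so that $x=v+u$. By \eqref{maj} the sum in $\mathcal B$ is at most
\[
0.19\cdot1.2\,uv+0.048\cdot2.4\cdot0.36\,u\le0.3\,uv .
\]
The limiting measure of the pair $(v,u)$ is $4v^{-1}dv\cdot u^3du$. Hence these $J$ contribute at most
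\begin{equation}\label{B1}
1.2\iint_{u,z\ge0,\ u+z\le1/3}u^4(0.2+0.8z)\,du\,dz<1.31\cdot10^{-5}.
\end{equation}

Now suppose that all elements of $J$ are at most $\frac23$. Let \eqref{bal} fail at $v$, and let $t$ be the sum of the elements larger than $v$. Then $t>0$, so $v\le\frac12$. By \eqref{fail}, the sum of the squares of the elements is at least $v(t+v)\ge v(1-v/2)$. So by \eqref{maj} the sum in $\mathcal B$ is at most $0.864e^{-7v+3.5v^2}$.

We need the distribution of $t$. Let $\Omega(w)$ be the total mass, for the measures $\frac1{k!}\prod4\,dv_i/v_i$ with $k\ge0$, of the finite subsets of $(1,\infty)$ with sum at most $w$. Then $\Omega=1$ on $[0,1]$, and $w\Omega'(w)=4\Omega(w-1)$ for $w>1$. The polynomial
\[
V(w)=w^4+16w^3+84w^2+\tfrac{496}3w+\tfrac{289}3
\]
satisfies the same differential equation. Induction over unit intervals gives $\Omega\le V/V(0)$, and then $\Omega'(w)\le V'(w)/V(0)\le(w+4)^3/24$. Since $t\le1-v$, the density of $t$ is
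\[
v^{-1}\Omega'(t/v)\le\frac{(1+3v)^3}{24v^4}.
\]

For any fixed $v_0>0$, the sets with $v<v_0$ have $z<v_0/2$, and so contribute $O(v_0)$ in the limit. For $v\ge v_0$ we use the limiting measure $u^3du$ of the smaller elements, together with
\[
\iint_{u,z\ge0,\ u+z\le v/2}u^3(0.2+0.8z)\,du\,dz=\frac{v^5(1+v/3)}{3200}.
\]
Integrating against $4\,dv/v$ and letting $v_0\to0$, we see that the present case contributes at most
\begin{equation}\label{B2}
\frac{0.864}{19200}\int_0^{1/2}(1+3v)^3(1+v/3)e^{-7v+3.5v^2}dv<3\cdot10^{-5}.
\end{equation}
Here the integrand is increasing, and is less than $1.33$ at $v=\frac12$.

By \eqref{B1} and \eqref{B2}, the balance condition costs at most $4.31\cdot10^{-5}/G<0.0062$. In view of \eqref{Q1} and \eqref{Q2}, this proves Lemma \ref{K2}.

\end{document}
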